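\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,amsthm,bm}
\usepackage{enumitem}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
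\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sft}{\mathsf t}
\newcommand{\one}{\bm 1}
\newcommand{\deq}{\coloneqq}
\newcommand{\Op}{\mathcal O_{\mathbb P}}
\newcommand{\op}{o_{\mathbb P}}
\newcommand{\F}{\mathrm F}

\title{\textbf{An Elementary Proof of the Random-Splitting Phase Transition via Self-Avoiding Paths}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bao, Cheong, Li and Qiu showed that the spikes of a low rank matrix can be estimated from one observation with heteroscedastic noise of unknown variance profile. The entries are divided at random between the two off-diagonal blocks of a non-Hermitian matrix, and the spikes are read from its outliers. Their proof of the underlying BBP type transition uses Hermitization, a matrix Dyson equation and a local law for correlated random matrices. In this paper, we give a short proof that uses no theorem from random matrix theory. Splitting gives weight zero to every backtracking step, and as a result the sum over self-avoiding paths is an approximate resolvent. Its error is controlled by second and fourth moments alone. The argument needs only four moments of the noise and no lower bound on the variances, and it removes the loss $n^{\vartheta}$ from the rate. We then use the same resolvent estimate to recover the results on correlated spiked models and on rectangular matrices.
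\end{abstract}

\section{Introduction}\label{sec:intro}

Many questions in high dimensional statistics ask for the strength of a low rank signal that is observed once through additive noise. In this paper, the data matrix is
\begin{equation}\label{eq:model}
 Y=X+S\in\R^{p\times n},\qquad S=\sum_{k=1}^r d_ku_kv_k^\top ,
\end{equation}
where $S$ is deterministic, $r$ is fixed, and $X$ is centered with an unknown variance profile $T=(t_{ij})$, $t_{ij}=\E X_{ij}^2=O(n^{-1})$. We treat the symmetric model, in which $p=n$, $X=X^\top$ and $v_k=u_k$, and the rectangular model, in which all entries of $X$ are independent.

A sufficiently strong spike produces an outlier in the spectrum of $Y$, but the noise displaces this outlier by an amount of order one \citep{BBP,BGN}. Under heteroscedastic noise the displacement involves both $T$ and the signal directions. Non-Hermitian models behave differently. \citet{Tao} proved that the outliers of a finite rank deformation of an i.i.d.\ matrix converge to the eigenvalues of the deformation. This absence of bias was put to statistical use by \citet{CCF} for asymmetric noise, and by \citet{BCLL} for two independent samples. In sparse matrix completion, \citet{BCN} created the asymmetry from one sample by splitting its entries at random.

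Our starting point is the work of \citet{BCLQ}, who carried random splitting over to the dense model \eqref{eq:model}. Take a mask $P$ of $\mathrm{Bernoulli}(1/2)$ entries, independent of $X$. Its entries are independent, except that $P=P^\top$ in the symmetric model. Set
\begin{equation}\label{eq:split}
 \cY\deq\begin{pmatrix}0&P\circ Y\\ \bigl((\one_p\one_n^\top-P)\circ Y\bigr)^\top&0\end{pmatrix},
 \qquad b_{\star,n}\deq\sqrt{\|T\|_2/2}.
\end{equation}
Their main theorem says that, for incoherent signal directions, the outliers of $\cY$ beyond the disk of radius $b_{\star,n}$ converge to the numbers $\pm d_k/2$ beyond that disk. Doubling the positive outliers therefore estimates the spikes without any knowledge of $T$. Their second result estimates the overlap of two signals from the corresponding eigenvectors.

We give a new proof of both results. The proof in \citet{BCLQ}, which is the only earlier one known to us, Hermitizes the split noise, solves a $4n\times4n$ matrix Dyson equation, and establishes a gap in its density of states. It then verifies the cumulant hypotheses of the local law of \citet{EKS}, applies that law, and obtains uniformity in the spectral parameter by nets. We replace all of these steps by one identity. Let $\cW=\cY-\E\cY$, and let $Q_m$ be the part of the $m$th power of the split noise that comes from self-avoiding paths. Then
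\begin{equation}\label{eq:intro-identity}
 (I-z^{-1}\cW)\sum_{m\ge0}z^{-m}Q_m=I-\sum_{m\ge1}z^{-m}\Delta_m ,
\end{equation}
with explicit matrices $\Delta_m$ in which no monomial repeats a noise variable. Orthogonality of these monomials shows that $\E\|\Delta_m\|_\F$ grows at exponential rate at most $b_{\star,n}$, with no factor of $n$ in front. A fourth moment count shows that $\E\|\Delta_m\|_2\to0$ for each fixed $m$. By dominated convergence, the right side of \eqref{eq:intro-identity} tends to $I$ in operator norm, simultaneously for all $|z|\ge b_{\star,n}+\kappa$. This confines the spectrum of $\cW$ and also computes its resolvent.

Several ingredients have earlier sources. Self-avoiding path matrices were used for inference by \citet{Mas} and \citet{DHS}. Adding one step to a self-avoiding path and separating the walks that close a cycle is the first step of the lace expansion; see \citet{MS}. Discarding long graphs by orthogonality is familiar from \citet{ALR}. The work closest in method is \citet{BSXY}, on the Sherrington--Kirkpatrick model. They show that a sum over self-avoiding paths approximates the resolvent of a GOE matrix in operator norm, and they observe that the defect is bounded in Frobenius norm. Their argument takes the boundedness of the resolvent as a known input, whereas here its existence is the main thing to be proved. Our contribution is to show that for the split model the path identity yields the sharp spectral radius bound by itself, and that it absorbs the masking error of the signal. The passage from a resolvent estimate to outliers and eigenvectors is standard, and there we follow \citet{BGN}, \citet{Tao} and \citet{BCLQ}.

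A different elementary route to spectral radii goes through the characteristic polynomial \citep{BCG}. It has been extended to variance profiles by \citet{HL} and to finite rank deformations by \citet{Han}; see also \citet{MR} for bounds from Jensen's formula. The method of \citet{BCG} likewise pairs a second moment bound at all orders with a finer analysis at each fixed order. It identifies the limiting law of a random analytic function, and it uses that the determinant is multilinear in the independent variables. This property fails in the symmetric split model, where each off-diagonal variable occupies two entries. The identity \eqref{eq:intro-identity} requires neither the multilinearity of the determinant nor a limit law.

We use the following notation. We write $[n]=\{1,\dots,n\}$, $\circ$ for the entrywise product, $\|\cdot\|_2$ for the Euclidean and operator norms, and $\|\cdot\|_\F$ for the Frobenius norm. The eigenvalues $\lambda_1(A),\lambda_2(A),\dots$ are listed with algebraic multiplicity, by decreasing real part. A constant $C$ may depend on the fixed parameters of the model and on $\kappa$, but not on $n$ or on the walk length $m$. A constant $C_m$ may also depend on $m$. The symbols $\Op$ and $\op$ have their usual meaning, and such bounds are uniform over deterministic test vectors of norm at most one.

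Section~\ref{sec:wigner} states the results for the symmetric model, and Section~\ref{sec:rect} those for the rectangular model. Section~\ref{sec:proof} contains the path identity and the proofs of the symmetric results. The auxiliary lemmas are proved in Appendix~\ref{app:lemmas}, and the rectangular case is reduced to the symmetric one in Appendix~\ref{app:rect}. The complete proof of the main theorem consists of Sections~\ref{sec:aux}--\ref{sec:phase} and Appendix~\ref{app:lemmas}.

\section{Symmetric Wigner Model}\label{sec:wigner}

\subsection{Random-Splitting Estimator}

Let $Y=X+S$ with $S=\sum_{k=1}^rd_ku_ku_k^\top$. We work under the following conditions.

\begin{assumption}\label{asm:wigner}\leavevmode
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=*]
\item\label{A1} (Noise) The matrix $X$ is real symmetric. Its entries on and above the diagonal are independent and centered, and $\E X_{ij}^4\le K^2/n^2$ for a constant $K$. We put $\TT\deq T/2$, so that $b_{\star,n}^2=\|\TT\|_2$.
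\item\label{A2} (Incoherence) The vectors $u_1,\dots,u_r\in\R^n$ are deterministic and orthonormal, and $\mu_n\deq\max_k\|u_k\|_\infty\to0$.
\item\label{A3} (Spikes) The numbers $d_1\ge\dots\ge d_r>0$, $r_+\in[r]$ and $\delta>0$ do not depend on $n$. For large $n$, we have $d_k/2\ge b_{\star,n}+\delta$ if $k\le r_+$, and $d_k/2\le b_{\star,n}$ if $k>r_+$.
\end{enumerate}
\end{assumption}

For $k\in[r]$ and $\sfs\in\{+,-\}$, put
\[
 \fu_{k,\sfs}\deq\tfrac1{\sqrt2}(u_k^\top,\ \sfs u_k^\top)^\top,\qquad \alpha_{k,\sfs}\deq\sfs d_k/2 .
\]
Let $\cU$ have the orthonormal columns $\fu_{k,\sfs}$, and let $\cD=\diag(\alpha_{k,\sfs})$. The matrix \eqref{eq:split} decomposes as
\begin{equation}\label{eq:decomp}
 \cY=\cW+\cU\cD\cU^\top,\qquad \cW=\cX+\cE,
\end{equation}
where
\[
 \cX\deq\begin{pmatrix}0&P\circ X\\(\one_n\one_n^\top-P)\circ X&0\end{pmatrix},\qquad
 \cE\deq\begin{pmatrix}0&\cR\\-\cR&0\end{pmatrix},\qquad
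 \cR_{ij}\deq(P_{ij}-\tfrac12)S_{ij}.
\]
Conjugation by $\diag(I_n,-I_n)$ sends $\cY$ to $-\cY$, so both numbers $\lambda_{k,\pm}(\cY)\deq\pm\lambda_k(\cY)$ are eigenvalues. The estimator of \citet[Algorithm~1]{BCLQ} is
\[
 \widehat d_k\deq2\Re\lambda_{k,+}(\cY),\qquad k\in[r_+].
\]

\begin{theorem}[Consistency of the spike estimator]\label{thm:main}
Under Assumption~\ref{asm:wigner},
\[
 \max_{k\in[r_+]}|\widehat d_k-d_k|=\Op(\mu_n)=\op(1).
\]
\end{theorem}

The theorem follows by taking real parts in the next proposition. For $\kappa>0$, write
\[
 \Omega_\kappa\deq\{z\in\C:|z|\ge b_{\star,n}+\kappa\}.
\]

\begin{proposition}[Phase transition]\label{prop:phase}
Let Assumption~\ref{asm:wigner} hold and fix $\kappa\in(0,\delta)$. With probability tending to one, $\cY$ has exactly $2r_+$ eigenvalues in $\Omega_\kappa$, counted with algebraic multiplicity. They are the $\lambda_{k,\sfs}(\cY)$ with $k\in[r_+]$, and
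\[
 \max_{k\in[r_+],\ \sfs\in\{+,-\}}|\lambda_{k,\sfs}(\cY)-\alpha_{k,\sfs}|=\Op(\mu_n).
\]
\end{proposition}

\begin{remark}
These statements contain Theorem~2.2 and Proposition~2.3 of \citet{BCLQ}. That paper also assumes $t_{ij}\ge C_*/n$, bounds on all moments of $\sqrt nX_{ij}$, and a margin $\delta$ for the subcritical spikes. Its rate is $\Op(n^{-1/2+\vartheta}+d_1\mu_n)$ for fixed $\vartheta\in(0,1/2)$. When $\mu_n=O(n^{-1/2})$, the rate above is $\Op(n^{-1/2})$.
\end{remark}

\subsection{Correlated Spiked Model and Overlap Estimator}

Now let $Y_1,Y_2$ be independent $n\times n$ observations, each satisfying Assumption~\ref{asm:wigner} with its own parameters, and split them with independent masks. A first subscript $a\in\{1,2\}$ indicates the sample, and $r_a$ is its number of supercritical spikes. The targets are
\[
 R\deq(u_{1,i}^\top u_{2,j})_{i\in[r_1],\,j\in[r_2]},\qquad
 \rho_{\rm sig}\deq\frac{\sum_{i,j}d_{1i}d_{2j}R_{ij}^2}{(\sum_id_{1i}^2)^{1/2}(\sum_jd_{2j}^2)^{1/2}},
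\]
with sums over $i\in[r_1]$ and $j\in[r_2]$. Since $u_{a,i}$ and $-u_{a,i}$ give the same data, $R$ can be recovered only up to signs of rows and columns.

We recall the estimators of \citet[Algorithm~2]{BCLQ}. When the supercritical spikes are distinct, the outliers are real and simple with probability tending to one, by Proposition~\ref{prop:proj} below. The definitions off this event play no role. Let $\psi_{a,i,\sfs}$ and $\varphi_{a,i,\sfs}$ be real right and left eigenvectors for $\lambda_{i,\sfs}(\cY_a)$, with
\begin{equation}\label{eq:normalization}
 \|\psi\|_2=1,\qquad\varphi^\top\psi=1,
\end{equation}
and with the first nonzero coordinate of $\psi$ positive. With $J\deq\diag(I_n,0)$ and $\sgn(0)=1$, set
\begin{equation}\label{eq:overlap-est}
\begin{gathered}
 \widehat\Pi_{a,i}\deq\sum_{\sfs}J\psi_{a,i,\sfs}\varphi_{a,i,\sfs}^\top J,\qquad
 \widehat q_{ij}\deq\Tr(\widehat\Pi_{1,i}\widehat\Pi_{2,j}),\\
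 \widehat R_{ij}\deq\sgn(\varphi_{1,i,+}^\top J\psi_{2,j,+})\sqrt{\min\{1,\max\{0,\widehat q_{ij}\}\}} .
\end{gathered}
\end{equation}
Define $\widehat\rho_{\rm sig}$ by substituting $\widehat d_{ai}$ and $\widehat R_{ij}$ into the formula for $\rho_{\rm sig}$.

\begin{theorem}[Consistency of the overlap estimator]\label{thm:overlap}
In this setting, suppose that $d_{a1}>\dots>d_{ar_a}$ for $a=1,2$. There are random diagonal sign matrices $\Xi_1,\Xi_2$ such that
\[
 \max_{i,j}\bigl|(\widehat R-\Xi_1R\,\Xi_2)_{ij}\bigr|=\op(1).
\]
Moreover, $\widehat\rho_{\rm sig}-\rho_{\rm sig}=\op(1)$.
\end{theorem}

The input for this theorem is a statement about the eigenvectors of one sample.

\begin{proposition}\label{prop:proj}
Let Assumption~\ref{asm:wigner} hold with $d_1>\dots>d_{r_+}$, and fix $k\in[r_+]$ and $\sfs\in\{+,-\}$. With probability tending to one, $\lambda_{k,\sfs}(\cY)$ is real and simple. Its eigenvectors, normalized by \eqref{eq:normalization}, satisfy $\|\varphi\|_2=\Op(1)$ and
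\[
 x^*\bigl(\psi\varphi^\top-\fu_{k,\sfs}\fu_{k,\sfs}^\top\bigr)y=\Op(\mu_n)
\]
for deterministic $x,y\in\C^{2n}$ of norm at most one.
\end{proposition}

\section{Rectangular Model}\label{sec:rect}

We return to \eqref{eq:model} and \eqref{eq:split} with a $p\times n$ mask of independent entries. Now $\fu_{k,\sfs}\deq2^{-1/2}(u_k^\top,\sfs v_k^\top)^\top\in\R^{p+n}$, and $\cU$, $\cD$, $\widehat d_k$ are defined as before.

\begin{assumption}\label{asm:rect}
We have $p/n\to\phi\in(0,\infty)$. The entries of $X$ are real, independent and centered, with $\E X_{ij}^4\le K^2/n^2$. The deterministic families $(u_k)$ and $(v_k)$ are orthonormal, and $\mu_n\deq\max_k\max\{\|u_k\|_\infty,\|v_k\|_\infty\}\to0$. Condition~\ref{A3} holds.
\end{assumption}

Two samples have the left and right overlaps $R^U_{ij}=u_{1,i}^\top u_{2,j}$ and $R^V_{ij}=v_{1,i}^\top v_{2,j}$. Define $\widehat R^U$ and $\widehat R^V$ by \eqref{eq:overlap-est} with $J=\diag(I_p,0)$ and $J=\diag(0,I_n)$, respectively. In $\rho_{\rm sig}$, replace $R_{ij}^2$ by $R^U_{ij}R^V_{ij}$, and do the same in $\widehat\rho_{\rm sig}$.

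\begin{theorem}\label{thm:rect}
Theorem~\ref{thm:main} and Propositions~\ref{prop:phase} and~\ref{prop:proj} hold with Assumption~\ref{asm:rect} in place of Assumption~\ref{asm:wigner}. So does Theorem~\ref{thm:overlap}, for both $\widehat R^U$ and $\widehat R^V$, with one common pair $\Xi_1,\Xi_2$.
\end{theorem}

\section{Proof Strategy for the Spiked Wigner Model}\label{sec:proof}

\subsection{Auxiliary Lemmas}\label{sec:aux}

Throughout this subsection we fix $\kappa>0$ and assume only \ref{A1} and that $S$ is a deterministic real symmetric matrix with
\begin{equation}\label{eq:S}
 \|S\|_\F\le C,\qquad\max_i\|Se_i\|_2\le C\mu_n,\qquad\text{where } n^{-1/2}\le\mu_n\to0 .
\end{equation}
Assumption~\ref{asm:wigner} implies \eqref{eq:S}, because $\|Se_i\|_2^2=\sum_kd_k^2u_k(i)^2$. The first lemma collects what we need about the masking error.

\begin{lemma}\label{lem:mask}
For every deterministic $y\in\C^{2n}$ of norm at most one,
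\[
 \|\cE\|_\F\le C,\qquad\E\|\cE y\|_2^2\le C\mu_n^2,\qquad\E\|\cE^\top\cE\|_\F^2\le C\mu_n^2 .
\]
\end{lemma}

We next view $\cX$ as an $n\times n$ array of $2\times2$ blocks by pairing the coordinates $i$ and $n+i$. With $E_i\deq(e_i,e_{n+i})\in\R^{2n\times2}$,
\[
 \cX=\sum_{i,j\in[n]}X_{ij}\,E_i\sigma_{ij}E_j^\top,\qquad
 \sigma_{ij}=\sigma_{ji}\deq\begin{pmatrix}0&P_{ij}\\1-P_{ij}&0\end{pmatrix}.
\]
The effect of splitting on the noise is expressed by the relations
\begin{equation}\label{eq:sigma}
 \sigma_{ij}\sigma_{ji}=0,\qquad\E\,\sigma_{ij}\sigma_{ij}^\top=\tfrac12I_2 .
\end{equation}

A \emph{walk} of length $m$ is a sequence $\gamma=(i_0,\dots,i_m)$ in $[n]$. Its edges are the unordered pairs $\{i_{l-1},i_l\}$, with loops allowed. Put
\[
 X_\gamma\deq\prod_{l=1}^mX_{i_{l-1}i_l},\quad
 \TT_\gamma\deq\prod_{l=1}^m\TT_{i_{l-1}i_l},\quad
 \sigma_\gamma\deq\sigma_{i_0i_1}\cdots\sigma_{i_{m-1}i_m},\quad
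 \cX_\gamma\deq X_\gamma E_{i_0}\sigma_\gamma E_{i_m}^\top .
\]
The walk is a \emph{path} if $i_0,\dots,i_m$ are distinct. It is a \emph{lasso} if $i_1,\dots,i_m$ are distinct and $i_0=i_h$ for some $h\in[m]\setminus\{2\}$. Paths and lassos have $m$ distinct edges. A lasso contains a cycle of length $h$, where a loop counts as a cycle of length one. Define
\[
 Q_m\deq\sum_{\text{paths }\gamma\text{ of length }m}\cX_\gamma,\qquad
 L_m\deq\sum_{\text{lassos }\gamma\text{ of length }m}\cX_\gamma .
\]
Thus $Q_0=I_{2n}$, and $Q_m=L_m=0$ for $m>n$.

\begin{lemma}[Path identity]\label{lem:identity}
For $m\ge1$ let $\Delta_m\deq L_m+\cE Q_{m-1}$. For every $z\ne0$,
\begin{equation}\label{eq:identity}
 (I-z^{-1}\cW)\,Q(z)=I-\Delta(z),\qquad
 Q(z)\deq\sum_{m\ge0}z^{-m}Q_m,\quad\Delta(z)\deq\sum_{m\ge1}z^{-m}\Delta_m .
\end{equation}
\end{lemma}

\begin{proof}
The product $\cX Q_{m-1}$ is the sum of $\cX_\gamma$ over the walks in which $i_1,\dots,i_m$ are distinct and $i_0$ is arbitrary. Such a walk is a path, is a lasso, or has $i_0=i_2$. In the last case $\sigma_\gamma=0$ by \eqref{eq:sigma}. Hence $\cW Q_{m-1}=Q_m+\Delta_m$. Multiply by $z^{-m}$ and sum over $m\ge1$. All the sums are finite.
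\end{proof}

We estimate the coefficients in \eqref{eq:identity} in two ways. The first estimate holds for all lengths and has the correct exponential rate.

\begin{lemma}[Second moments]\label{lem:second}
Let $\beta\deq b_{\star,n}+\kappa/2$. Let $N$ be a deterministic matrix with $2n$ rows, and let $M$ be either $\cE$ or a deterministic matrix with $2n$ columns. For all $m\ge1$,
\[
 \E\|MQ_mN\|_\F^2\le\frac{Cm\beta^{2m}}n\,\|M\|_\F^2\|N\|_\F^2,\qquad
 \E\|L_mN\|_\F^2\le\frac{Cm^2\beta^{2m}}n\,\|N\|_\F^2 .
\]
\end{lemma}

Here $\|\cE\|_\F$ is not random, since $|\cR_{ij}|=|S_{ij}|/2$. The second estimate gives smallness at each fixed length. The size of its constant is irrelevant, so a crude count is enough to prove it.

\begin{lemma}[Fourth moments]\label{lem:fourth}
For all $m\ge1$, we have $\E\|L_m\|_2^4\le C_m/n$ and $\E\|\cE Q_{m-1}\|_2^4\le C_m\mu_n^2$.
\end{lemma}

Dominated convergence combines the two estimates into the following result, which is all that the later arguments use.

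\begin{lemma}[Resolvent estimates]\label{lem:resolvent}
With probability tending to one, $G(z)\deq(I-z^{-1}\cW)^{-1}$ exists for all $z\in\Omega_\kappa$. For deterministic $x,y\in\C^{2n}$ of norm at most one,
\[
 \sup_{z\in\Omega_\kappa}|x^*G(z)y-x^*y|=\Op(\mu_n),\qquad
 \sup_{z\in\Omega_\kappa}\bigl(\|x^*G(z)\|_2+\|G(z)y\|_2\bigr)=\Op(1).
\]
\end{lemma}

Lemmas~\ref{lem:mask} and \ref{lem:second}--\ref{lem:resolvent} are proved in Appendix~\ref{app:lemmas}.

\subsection{Proof of Proposition~\ref{prop:phase}}\label{sec:phase}

Work on the event that $G$ exists on $\Omega_\kappa$, and put $F(z)\deq zI_{2r}-\cD\cU^\top G(z)\cU$. By \eqref{eq:decomp} and the identity $\det(I-AB)=\det(I-BA)$,
\[
 \det(zI-\cY)=z^{-2r}\det(zI-\cW)\det F(z),\qquad z\in\Omega_\kappa .
\]
So the eigenvalues of $\cY$ in $\Omega_\kappa$ are the zeros of $\det F$, with the same multiplicities. Lemma~\ref{lem:resolvent}, applied to the columns of $\cU$, gives
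\begin{equation}\label{eq:F}
 \varepsilon_n\deq\mu_n+\sup_{z\in\Omega_\kappa}\|F(z)-(zI-\cD)\|_2=\Op(\mu_n).
\end{equation}
Draw a closed disk of radius $\varepsilon_n$ around each distinct value of $\alpha_{k,\sfs}$. By \ref{A3}, with probability tending to one these disks are disjoint, those with $k\le r_+$ lie in the interior of $\Omega_\kappa$, and the others miss $\Omega_\kappa$.

If $z\in\Omega_\kappa$ is not interior to a disk, then $\|(zI-\cD)^{-1}\|_2\le1/\varepsilon_n$. By \eqref{eq:F}, the matrix $(1-t)(zI-\cD)+tF(z)$ is then invertible for every $t\in[0,1]$. Thus all zeros of $\det F$ in $\Omega_\kappa$ are inside the disks. By the argument principle, the number of zeros of the interpolated determinant in a disk contained in $\Omega_\kappa$ does not depend on $t$. It therefore equals the multiplicity of the center as an eigenvalue of $\cD$.

This gives exactly $2r_+$ eigenvalues in $\Omega_\kappa$. The disks have real centers, so their projections on the real axis are disjoint, and all other eigenvalues have modulus less than $b_{\star,n}+\kappa$. Ordering by real part therefore places $\lambda_{k,\sfs}(\cY)$ within $\varepsilon_n$ of $\alpha_{k,\sfs}$ for each $k\le r_+$. This proves Proposition~\ref{prop:phase}, and with it Theorem~\ref{thm:main}. \qed

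\subsection{Proof of Proposition~\ref{prop:proj}}

Take $\kappa=\delta/2$. Let $\Gamma$ be a positively oriented circle around $\alpha_{k,\sfs}$ with a fixed radius, smaller than $\delta/2$ and than half the distance to every other eigenvalue of $\cD$. By Proposition~\ref{prop:phase}, with probability tending to one $\Gamma$ meets no eigenvalue of $\cY$ and encloses exactly one, counted with multiplicity. This eigenvalue is simple. It is real because the spectrum of $\cY$ is invariant under complex conjugation.

Woodbury's formula reads $(zI-\cY)^{-1}=z^{-1}G+z^{-1}G\,\cU F^{-1}\cD\cU^\top G$. The first term is analytic inside $\Gamma$, so the spectral projection is
\[
 \psi\varphi^\top=\frac1{2\pi\mathrm i}\oint_\Gamma G(z)\,\cU F(z)^{-1}\cD\cU^\top G(z)\,\frac{\mathrm dz}z .
\]
By \eqref{eq:F}, $F(z)^{-1}=(zI-\cD)^{-1}+\Op(\mu_n)$ uniformly on $\Gamma$. The second bound of Lemma~\ref{lem:resolvent} now gives $\|\varphi\|_2=\|\psi\varphi^\top\|_2=\Op(1)$. The first bound gives
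\[
 x^*\psi\varphi^\top y=\frac1{2\pi\mathrm i}\oint_\Gamma x^*\cU(zI-\cD)^{-1}\cD\cU^\top y\,\frac{\mathrm dz}z+\Op(\mu_n)
 =x^*\fu_{k,\sfs}\fu_{k,\sfs}^\top y+\Op(\mu_n),
\]
as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:overlap}}\label{sec:overlap-proof}

Consider one outlier of one sample, omit its indices, and put $c\deq\fu^\top\psi\in[-1,1]$. Proposition~\ref{prop:proj} with $x=y=\fu$ gives $c\,\varphi^\top\fu=1+\op(1)$. Since $\|\varphi\|_2=\Op(1)$, it follows that $c^{-1}=\Op(1)$. Taking just one of the two test vectors equal to $\fu$, we obtain
\begin{equation}\label{eq:linear}
 \varphi^\top y=c^{-1}\fu^\top y+\op(1),\qquad x^\top\psi=c\,x^\top\fu+\op(1).
\end{equation}
These bounds are uniform over deterministic vectors of norm at most one. By conditioning, they remain valid for such vectors that depend on the other sample.

Let the subscripts $1$ and $2$ abbreviate $(1,i,\sfs)$ and $(2,j,\sft)$. Apply \eqref{eq:linear} to the first sample with $y=J\psi_2$, and then to the second with $x=J\fu_1$. This gives
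\begin{equation}\label{eq:cross}
 \varphi_1^\top J\psi_2=\frac{c_2}{c_1}\bigl(\fu_1^\top J\fu_2+\op(1)\bigr),
\end{equation}
and the same holds with the samples exchanged. Since $\fu_1^\top J\fu_2=R_{ij}/2$,
\[
 \widehat q_{ij}=\sum_{\sfs,\sft}(\varphi_1^\top J\psi_2)(\varphi_2^\top J\psi_1)=R_{ij}^2+\op(1).
\]
Hence $|\widehat R_{ij}|=|R_{ij}|+\op(1)$.

Let $(\Xi_a)_{ii}\deq\sgn c_{a,i,+}$. By \eqref{eq:cross}, the sign in \eqref{eq:overlap-est} is that of $(\Xi_1R\,\Xi_2)_{ij}+\xi$ for some $\xi=\op(1)$. It can differ from the sign of $(\Xi_1R\,\Xi_2)_{ij}$ only if $|R_{ij}|\le|\xi|$, and then it adds at most $2|\xi|$ to the error. This proves the first assertion. The second follows from it and Theorem~\ref{thm:main}, because the signs cancel in $\rho_{\rm sig}$ and its denominator is a positive constant. \qed

\appendix

\section{Proofs of Lemmas}\label{app:lemmas}

We will use that \ref{A1} implies $\E|X_{ij}|^q\le(K/n)^{q/2}$ for $0<q\le4$. In particular, $t_{ij}\le K/n$ and $b_{\star,n}^2\le K/2$.

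\subsection{Proof of Lemma~\ref{lem:mask}}

We have $\cR_{ij}=\pm S_{ij}/2$, with independent uniform signs for $i\le j$. Thus $\|\cE\|_\F^2=\|S\|_\F^2/2$, and
$\E\|\cR w\|_2^2=\frac14\sum_j|w_j|^2\|Se_j\|_2^2$ for $w\in\C^n$. The first two bounds follow from \eqref{eq:S}.

For the third, note that $\cE^\top\cE=\diag(\cR^2,\cR^2)$ and $(\cR^2)_{ii}=\|Se_i\|_2^2/4$. For $i\ne l$, the summands of $(\cR^2)_{il}=\sum_j\cR_{ij}\cR_{jl}$ involve different pairs of signs, so they are orthogonal. Therefore
\[
 \E\|\cR^2\|_\F^2\le\frac1{16}\sum_i\|Se_i\|_2^4+\frac1{16}\sum_{i,j,l}S_{ij}^2S_{jl}^2
 =\frac18\sum_j\|Se_j\|_2^4\le C\mu_n^2\|S\|_\F^2 ,
\]
and \eqref{eq:S} finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:second}}

We first record that
\begin{equation}\label{eq:Tpower}
 (\TT^m)_{ij}\le C\beta^{2m}/n\quad(m\ge1),\qquad\sum_i(\TT^m)_{ij}\le C\beta^{2m}\quad(m\ge0).
\end{equation}
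Since $\beta\ge\kappa/2$, the first bound follows from $t_{ij}\le K/n$ when $m=1$, and from
\[
 (\TT^m)_{ij}\le\|\TT e_i\|_2\,\|\TT\|_2^{m-2}\,\|\TT e_j\|_2\le K^2\beta^{2m-4}/n
\]
when $m\ge2$. The second bound follows by summation, and is trivial for $m=0$.

Let $Z$ be $Q_m$ or $L_m$, and group the walks in $Z$ by their edge sets. A path or a lasso is determined by its edge set and its first step $(i_0,i_1)$, because the other edges form a path starting at $i_1$. So each group has at most $2m$ members. If $\gamma$ and $\gamma'$ are in different groups, some noise variable occurs exactly once in $X_\gamma X_{\gamma'}$, and hence $\E X_\gamma X_{\gamma'}=0$. The matrices $M$ and $\sigma_\gamma$ depend only on $P$, which is independent of $X$. Different groups therefore give orthogonal contributions to $MZN$.

As the edges of $\gamma$ are distinct, $\E X_\gamma^2=2^m\TT_\gamma$, and \eqref{eq:sigma} gives $\E\|\sigma_\gamma\|_\F^2=2^{1-m}$. The numbers $\|ME_i\|_\F$ are deterministic, also when $M=\cE$. By the Cauchy--Schwarz inequality within each group,
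\begin{equation}\label{eq:orth}
 \E\|MZN\|_\F^2\le2m\sum_\gamma\E\|M\cX_\gamma N\|_\F^2
 \le4m\sum_\gamma\TT_\gamma\,\|ME_{i_0}\|_\F^2\,\|E_{i_m}^\top N\|_\F^2 .
\end{equation}

The sum of $\TT_\gamma$ over the paths from $i$ to $j$ is at most $(\TT^m)_{ij}$. Since $\sum_i\|ME_i\|_\F^2=\|M\|_\F^2$ and $\sum_j\|E_j^\top N\|_\F^2=\|N\|_\F^2$, the first claim follows from \eqref{eq:Tpower} and \eqref{eq:orth}.

A lasso ending at $j$ is a closed walk of some length $h$ at some vertex $i$, followed by a walk from $i$ to $j$. The sum of $\TT_\gamma$ over these lassos is thus at most
\[
 \sum_{h=1}^m\sum_i(\TT^h)_{ii}(\TT^{m-h})_{ij}\le Cm\beta^{2m}/n .
\]
The second claim follows from \eqref{eq:orth} with $M=I_{2n}$, for which $\|ME_i\|_\F^2=2$. \qed

\subsection{Proof of Lemma~\ref{lem:fourth}}

For $\cE Q_0=\cE$, use $\|\cE\|_2^4\le\|\cE^\top\cE\|_\F^2$ and Lemma~\ref{lem:mask}. It remains to bound $MZ$, where $(M,Z)$ is $(\cE,Q_m)$ or $(I_{2n},L_m)$ and $m\ge1$. Put $B\deq M^\top M$ and $g_{ij}\deq\|E_i^\top BE_j\|_\F$. Then
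\[
 \|MZ\|_2^4\le\Tr(BZZ^\top BZZ^\top)
 =\sum_{\gamma_1,\dots,\gamma_4}\Tr\bigl(B\cX_{\gamma_1}\cX_{\gamma_2}^\top B\cX_{\gamma_3}\cX_{\gamma_4}^\top\bigr).
\]
Call a quadruple \emph{admissible} if $\gamma_1,\gamma_2$ end at the same vertex, $\gamma_3,\gamma_4$ end at the same vertex, and no edge belongs to exactly one of the four walks. All other terms have mean zero given $P$. An edge is used at most four times, so $|\E X_{\gamma_1}\cdots X_{\gamma_4}|\le(K/n)^{2m}$. Let $a_l$ be the first vertex of $\gamma_l$. Since $\|\sigma_\gamma\|_2\le1$,
\begin{equation}\label{eq:four}
 \E\bigl[\|MZ\|_2^4\,\big|\,P\bigr]\le(K/n)^{2m}\sum_{\text{admissible}}g_{a_4a_1}g_{a_2a_3}.
\end{equation}
Let $H$ be the union of the four walks, with $v$ vertices and $e$ distinct edges. Admissibility gives $e\le2m$. A quadruple is specified by the pattern of coincidences among its $4(m+1)$ positions, for which there are at most $C_m$ choices, and by the labels in $[n]$ of the vertices of $H$.

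\emph{Paths.} Every component of $H$ contains $a_1$ or $a_4$, so $H$ has at most $e\le2m$ other vertices. Hence at most $C_mn^{2m}$ admissible quadruples have a given pair $(a_4,a_1)$. The same is true of $(a_2,a_3)$. Using $2g_{a_4a_1}g_{a_2a_3}\le g_{a_4a_1}^2+g_{a_2a_3}^2$, we bound \eqref{eq:four} by $C_m\sum_{i,j}g_{ij}^2=C_m\|\cE^\top\cE\|_\F^2$. By Lemma~\ref{lem:mask}, its expectation is at most $C_m\mu_n^2$.

\emph{Lassos.} Here $g_{ii}=\sqrt2$ and $g_{ij}=0$ for $i\ne j$. Only quadruples with $a_1=a_4$ contribute, so $H$ is connected. It contains a cycle, so $v\le e$. If $v<e$, then $v\le2m-1$. If $v=e$, then $H$ has exactly one cycle, and all four lassos contain it. Some edge is then used four times, which gives $4m\ge2e+2$ and again $v\le2m-1$. Thus at most $C_mn^{2m-1}$ quadruples contribute, and \eqref{eq:four} is at most $C_m/n$. \qed

\subsection{Proof of Lemma~\ref{lem:resolvent}}

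Let $\rho\deq b_{\star,n}+\kappa\ge\kappa$. As $b_{\star,n}$ is bounded, $\beta/\rho\le\theta$ for some $\theta<1$ independent of $n$. Apply Lemma~\ref{lem:second} with $M\in\{x^*,\cE\}$ and $N\in\{y,I_{2n}\}$, and use Lemma~\ref{lem:mask} for the term $\cE Q_0$ in $\Delta_1$. Since $n^{-1/2}\le\mu_n$, we get, for all $m\ge1$,
\begin{align}
 \rho^{-m}\,\E\bigl(|x^*Q_my|+\|\Delta_my\|_2\bigr)&\le Cm\theta^m\mu_n,\label{eq:small}\\
 \rho^{-m}\,\E\bigl(\|x^*Q_m\|_2+\|\Delta_m\|_\F\bigr)&\le Cm\theta^m.\label{eq:bounded}
\end{align}
In the bound
\[
 \E\sup_{z\in\Omega_\kappa}\|\Delta(z)\|_2\le\sum_{m\ge1}\rho^{-m}\,\E\|\Delta_m\|_2 ,
\]
each term tends to zero as $n\to\infty$ by Lemma~\ref{lem:fourth}, and is at most $Cm\theta^m$ by \eqref{eq:bounded}. By dominated convergence the sum tends to zero. So, with probability tending to one, $\|\Delta(z)\|_2\le1/2$ on all of $\Omega_\kappa$.

On this event the right side of \eqref{eq:identity} is invertible, and hence so is the square matrix $I-z^{-1}\cW$. Moreover $G=Q(I-\Delta)^{-1}=Q+G\Delta$, which gives
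\[
 \|x^*G\|_2\le2\|x^*Q\|_2,\qquad
 |x^*Gy-x^*y|\le|x^*(Q-I)y|+2\|x^*Q\|_2\|\Delta y\|_2 .
\]
Sum \eqref{eq:small} and \eqref{eq:bounded} over $m$ and use Markov's inequality. The suprema over $\Omega_\kappa$ of $|x^*(Q-I)y|$ and $\|\Delta y\|_2$ are $\Op(\mu_n)$, and that of $\|x^*Q\|_2$ is $\Op(1)$. This proves the bounds on $x^*Gy$ and $x^*G$. Finally, replacing $P$ by $\one_n\one_n^\top-P$ turns $\cW$ into $\cW^\top$. These two matrices thus have the same law, and the bound on $Gy$ follows from that on $x^*G$. \qed

\section{Proof of Theorem~\ref{thm:rect}}\label{app:rect}

Section~\ref{sec:aux} allows zero variances, so it applies in dimension $p+n$ to
\[
 \widetilde X\deq\begin{pmatrix}0&X\\X^\top&0\end{pmatrix},\qquad
 \widetilde S\deq\begin{pmatrix}0&S\\S^\top&0\end{pmatrix}.
\]
Indeed, these matrices satisfy \ref{A1} and \eqref{eq:S} with new constants, and the variance profile of $\widetilde X$ has norm $\|T\|_2$. Complete $P$, by independent entries, to a symmetric mask whose upper right block is $P$. Divide the $2(p+n)$ coordinates of the resulting centered split matrix $\widetilde\cW$ into consecutive groups of sizes $p,n,p,n$. Its only nonzero blocks are in positions $(1,4)$, $(4,1)$, $(2,3)$ and $(3,2)$. The first two of these blocks are
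\[
 P\circ Y-S/2\qquad\text{and}\qquad\bigl((\one_p\one_n^\top-P)\circ Y-S/2\bigr)^\top .
\]
So the matrix $\cW\deq\cY-\cU\cD\cU^\top$ of the rectangular model is a direct summand of $\widetilde\cW$, and it inherits Lemma~\ref{lem:resolvent}.

The proofs of Propositions~\ref{prop:phase} and~\ref{prop:proj} use only that lemma and the decomposition $\cY=\cW+\cU\cD\cU^\top$, so they apply unchanged. In Section~\ref{sec:overlap-proof}, the quantity $\fu_1^\top J\fu_2$ becomes $R^U_{ij}/2$ or $\sfs\sft R^V_{ij}/2$, according to the choice of $J$. The factor $\sfs\sft$ is squared in $\widehat q_{ij}$ and equals one in the sign estimate. The matrices $\Xi_a$ do not depend on $J$, so their signs cancel in the product $\widehat R^U_{ij}\widehat R^V_{ij}$. This gives the remaining assertions. \qed

\end{document}
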